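# A short proof of Assiotis's heat flow theorems for random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis proved two families of cases of the Hall–Ho heat flow conjecture, one with planar limits and one with limits on a line. We give a short, elementary proof of both. The main new step is a negative-moment bound for every linear functional of the characteristic polynomial, obtained by Lagrange interpolation at the eigenvalues. The proof does not use the elliptic law, compactness of subharmonic functions, or weighted potential theory. It also gives a rate in the planar case and proves the semicircle-to-circle case of the conjecture.

## 1. Introduction

### 1.1 The theorems

For $s>0$ and $c\in\mathbb C$ with $|c|\le s$, let $\mathcal G_N(s,c)$ be the law of the centred $N\times N$ matrix $X$ whose entries have jointly Gaussian real and imaginary parts and satisfy
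$$
\mathbb E\,X_{ij}\overline{X_{kl}}=\frac sN\,\delta_{ik}\delta_{jl},\qquad
\mathbb E\,X_{ij}X_{kl}=\frac cN\,\delta_{il}\delta_{jk}.
$$
Thus $c=0$ gives the Ginibre ensemble and $c=s$ gives the GUE.

For $t\in\mathbb C$, let $T_t=\exp(-\frac t2\partial_z^2)$ act on polynomials. It preserves degrees and leading coefficients, and $T_tT_{t'}=T_{t+t'}$. We write $\nu_P$ for the empirical probability measure of the zeros of a polynomial $P$, and $m$ for planar Lebesgue measure. For $|c|<S$ define the ellipse
$$
\mathcal E_{S,c}=\{w+(c/S)\bar w:\ |w|<\sqrt S\}.
$$

In both theorems, $b_N\to b$ is a deterministic complex sequence, and the matrices $X_N$ may be coupled arbitrarily across $N$.

**Theorem A (planar targets).** *Let $|c_0|,|c_1|<S$, let $X_N\sim\mathcal G_N(S,c_0)$, and put*
$$
q_N(z)=T_{(c_1-c_0)/N}\det(z-b_N-X_N).
$$
*Almost surely, $\nu_{q_N}$ converges weakly to the uniform probability measure on $b+\mathcal E_{S,c_1}$.*

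**Theorem B (boundary targets).** *Let $|c_0|\le s$ and $c_1=su^2$, where $|u|=1$. Let $A_N$ be deterministic Hermitian matrices with $\sup_N\|A_N\|<\infty$, whose empirical eigenvalue measures converge weakly to $\mu_0$. Let $X_N\sim\mathcal G_N(s,c_0)$, and put*
$$
q_N(z)=T_{(c_1-c_0)/N}\det(z-b_N-uA_N-X_N).
$$
*Almost surely, $\nu_{q_N}$ converges weakly to the image of $\mu_0\boxplus\mathfrak{sc}_s$ under $x\mapsto b+ux$. Here $\mathfrak{sc}_s$ is the semicircle law of variance $s$, and $\boxplus$ is free additive convolution.*

These statements contain Theorems 1.1 and 1.2 of Assiotis [1] in full. In his Theorem 1.1, $X_N$ is the sum of independent matrices with laws $\mathcal G_N(s_0,d)$ and $\mathcal G_N(s,\kappa_0)$, the first being zero if $s_0=0$. This sum has law $\mathcal G_N(s_0+s,d+\kappa_0)$. His theorems also assert that the eigenvalues of the target matrix, which has parameter $c_1$, converge almost surely to the same limit. That assertion is the case $c_0=c_1$ above.

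### 1.2 Previous work

Hall and Ho [2, Conjecture 2.3] conjectured these results for general sources, and proved a second-moment identity in support. Analogues are known for polynomials with independent coefficients (Hall, Ho, Jalowy and Kabluchko [3]) and with independent roots (Jalowy [4]). Neither covers characteristic polynomials. The only earlier proof of Theorems A and B that I know is the one in [1].

For Theorem A, that proof starts from the elliptic law, with a concentration theorem for determinantal processes to handle arbitrary couplings. It computes the exponential rates of a family of shifted Gaussian norms, using the Akemann–Vernizzi formula, Mehler's formula and the potential of an ellipse. It transfers those rates by Segal–Bargmann unitarity. It then identifies the limit by subharmonic compactness, Hartogs' lemma and a variational argument.

For Theorem B, it bounds $\mathbb E|q_N|^2$ using the Hall–Ho identity, Gaussian concentration and Biane's regularity theorem. It concludes with Bloom's weighted Bernstein–Markov theorem, the characterization of weighted equilibrium measures, and the Mhaskar–Saff theorem on extremal polynomials.

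### 1.3 What is new

1. **A direct lower bound.** The difficulty in Theorem A is to exclude exponential cancellation in $q_N(z)$. Lemma 3 does this for every linear functional of the characteristic polynomial, losing only a power of $N$. It replaces the shifted norms and the whole identification argument. The Gaussian elliptic law becomes a consequence of the proof.

2. **An averaging argument on the boundary.** For Theorem B we keep Assiotis's route to the upper bound, but need no regularity of the limit law. One average over confocal ellipses then replaces all the weighted potential theory.

3. **Two additions to Theorem A.** We obtain the rate $O(\log N/N)$ inside the ellipse; see (7). We also show in Section 5 that Theorem A holds for $|c_0|=S$. This includes the passage from the GUE to the circular law, predicted in [2, §2.1] and not covered by [1].

Some ingredients have precedents. The isometry (2) is the polynomial case of Segal–Bargmann unitarity [5], also used in [1]. Jalowy [4] uses the affine dependence of a heat-evolved polynomial on one initial root, for independent roots. Strahov and Fyodorov [6] use Lagrange interpolation at eigenvalues to compute correlations of characteristic polynomials. Comparing $\log|q_N|^2$ with $\log\mathbb E|q_N|^2$ is the heuristic of [2]; Han and Song [7] prove such a comparison for determinants by a different, fourth-moment method.

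### 1.4 Quoted results

Apart from elementary analysis and probability, we use four classical facts. Theorem A needs only the first.

**(F1) Eigenvalue densities** [8; 9, §2.5]. If a complex matrix has density proportional to $e^{-\beta\operatorname{Tr}XX^*}$, then its eigenvalues, in random order, have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_i e^{-\beta|\lambda_i|^2}$ on $\mathbb C^N$. For Hermitian matrices the same formula holds on $\mathbb R^N$.

**(F2) Pastur's theorem** [10; 11, §4.2]. If $A_N$ is as in Theorem B and $H_N\sim\mathcal G_N(s,s)$, then the expected empirical eigenvalue measure of $A_N+H_N$ converges weakly to $\mu_0\boxplus\mathfrak{sc}_s$, which has compact support.

**(F3) Gaussian concentration** [12, Theorem 5.5]. If $F$ is a real $\Lambda$-Lipschitz function of independent $\mathcal N(0,\sigma^2)$ variables, then $\mathbb Ee^{F}\le e^{\mathbb EF+\sigma^2\Lambda^2/2}$.

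**(F4) Hoffman–Wielandt inequality** [9, §2.1]. The ordered eigenvalues of Hermitian matrices satisfy $\sum_i|\lambda_i(B)-\lambda_i(B')|^2\le\operatorname{Tr}(B-B')^2$.

## 2. Preliminaries

For $a\neq0$ we have $(T_{a^2t}P)(b+a\,\cdot)=T_t[P(b+a\,\cdot)]$. Multiplication by $a$ sends $\mathcal G_N(s,c)$ to $\mathcal G_N(|a|^2s,a^2c)$ and $\mathcal E_{S,c}$ to $\mathcal E_{|a|^2S,a^2c}$. Convergent translations preserve weak convergence. We may therefore assume that $b_N=0$, that $S=1$ in Theorem A, and that $u=1$ in Theorem B.

Both proofs pass from moments to zeros by the following standard lemma.

**Lemma 1.** *(a) Let $\rho$ be a probability measure on $\mathbb C$. Let $F_N\ge0$ be measurable random functions with $\mathbb Ee^{F_N(z)}\le M_N$ on the support of $\rho$. Then, almost surely, $\int F_N\,d\rho\le\log(N^2M_N)$ for all large $N$.*

*(b) Let $\mu$ be a probability measure giving full mass to an open set $\Omega$. Let $U\in L^1_{\rm loc}(\Omega)$ satisfy $\Delta U=2\pi\mu$ in $\Omega$. If $\deg P_N=N$ and $\frac1N\log|P_N|\to U$ in $L^1_{\rm loc}(\Omega)$, then $\nu_{P_N}\to\mu$ weakly on $\mathbb C$.*

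*Proof.* (a) Jensen's inequality gives $\mathbb E\exp\int F_N\,d\rho\le M_N$. By Markov's inequality, the claimed bound fails with probability at most $N^{-2}$. Apply the first Borel–Cantelli lemma, which requires no independence.

(b) For $\varphi\in C_c^\infty(\Omega)$,
$$
\int\varphi\,d\nu_{P_N}-\int\varphi\,d\mu=\frac1{2\pi}\int\Big(\frac1N\log|P_N|-U\Big)\Delta\varphi\,dm\longrightarrow0. \tag{1}
$$
So $\nu_{P_N}\to\mu$ vaguely in $\Omega$. Since $\mu(\Omega)=1$, no mass escapes, and the convergence is weak. ∎

## 3. Proof of Theorem A

In this section, constants $C$ depend only on the covariance parameters.

### 3.1 Gaussian norms

For $|c|<1$ put
$$
Q_c(x)=\frac{|x|^2-\operatorname{Re}(\bar cx^2)}{1-|c|^2},\qquad
d\gamma_c=\frac{e^{-Q_c}\,dm}{\pi\sqrt{1-|c|^2}},
$$
and let $\|\cdot\|_c$ be the norm of $L^2(\gamma_c)$. The measure $\gamma_c$ is the law of a centred Gaussian variable $W$ with $\mathbb E|W|^2=1$ and $\mathbb EW^2=c$.

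The monic polynomials $h_{k,c}=T_cx^k$ have generating function $\sum_kh_{k,c}(x)t^k/k!=e^{tx-ct^2/2}$. The Gaussian moment generating function gives
$$
\mathbb E\Big[e^{tW-ct^2/2}\;\overline{e^{vW-cv^2/2}}\Big]=e^{t\bar v}.
$$
Comparing coefficients shows that the $h_{k,c}$ are orthogonal in $L^2(\gamma_c)$, with $\|h_{k,c}\|_c^2=k!$. Since $T_{c_1-c_0}h_{k,c_0}=h_{k,c_1}$, every polynomial $P$ satisfies
$$
\|T_{c_1-c_0}P\|_{c_1}=\|P\|_{c_0}. \tag{2}
$$

**Lemma 2.** *(a) For every entire $f$ and every $x\in\mathbb C$, we have $|f(x)|\le C\|f\|_c\,e^{Q_c(x)/2}$.*

*(b) Fix $0<r<1$. For all large $N$ and every $x\in r\sqrt N\,\overline{\mathcal E_{1,c}}$ (the bar denotes closure), there is a polynomial $g$ with*
$$
\deg g<N,\qquad \|g\|_c\le1,\qquad |g(x)|\ge\tfrac12e^{Q_c(x)/2}.
$$

*Proof.* Write $x=a+c\bar a$. Then $\bar x-\bar cx=(1-|c|^2)\bar a$, which gives
$$
Q_c(x)=|a|^2+\operatorname{Re}(c\bar a^2),\qquad
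Q_c(x+w)=Q_c(x)+2\operatorname{Re}(\bar aw)+Q_c(w).
$$

(a) Apply the sub-mean inequality to $|f(x+w)e^{-\bar aw}|^2$ on the unit disc:
$$
|f(x)|^2\le\frac{e^{Q_c(x)}}\pi\int_{|w|<1}|f(x+w)|^2e^{-Q_c(x+w)}e^{Q_c(w)}\,dm(w)\le Ce^{Q_c(x)}\|f\|_c^2.
$$

(b) Here $|a|^2\le r^2N$. The function
$$
G(w)=e^{\bar aw-c\bar a^2/2-|a|^2/2}=e^{-|a|^2/2}\sum_{k\ge0}\frac{\bar a^k}{k!}\,h_{k,c}(w)
$$
has $\|G\|_c=1$ and $|G(x)|=e^{Q_c(x)/2}$. Let $g$ be the sum of the terms with $k<N$. By orthogonality, $\|g\|_c\le1$ and
$$
\|G-g\|_c^2=\mathbb P\big(\mathrm{Poisson}(|a|^2)\ge N\big)\le\frac1{(1-r^2)^2N},
$$
where the last step is Chebyshev's inequality. Part (a) now gives $|G(x)-g(x)|\le\frac12e^{Q_c(x)/2}$ for large $N$, uniformly in $x$. ∎

### 3.2 The negative-moment bound

Let $X=\sqrt NX_N$, with eigenvalues $\lambda_1,\dots,\lambda_N$ in random order. In this subsection write $\gamma=\gamma_{c_0}$ and $\|\cdot\|=\|\cdot\|_{c_0}$. The density of $X$ is proportional to
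$$
\exp\Big(-\frac{\operatorname{Tr}XX^*-\operatorname{Re}(\bar c_0\operatorname{Tr}X^2)}{1-|c_0|^2}\Big).
$$
Since $\operatorname{Tr}X^2=\sum_i\lambda_i^2$, (F1) shows that the eigenvalues have law
$$
\frac1{I_N}\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_i d\gamma(\lambda_i),\qquad I_N=\prod_{k=1}^Nk!. \tag{3}
$$
To evaluate $I_N$, write the Vandermonde determinant as $\det(h_{k-1,c_0}(\lambda_i))$, expand, and use orthogonality.

Put
$$
p(w)=\prod_i(w-\lambda_i),\qquad p_j(w)=\prod_{i\ne j}(w-\lambda_i).
$$
By (3), the conditional law of $\lambda_j$ given the other eigenvalues is $|p_j|^2\,d\gamma/\|p_j\|^2$. Adding or removing one integration variable in (3) gives
$$
\mathbb E\|p\|^2=\frac{I_{N+1}}{I_N}=(N+1)!,\qquad
\mathbb E\|p_j\|^{-2}=\frac{I_{N-1}}{I_N}=\frac1{N!}. \tag{4}
$$

**Lemma 3.** *Let $\ell$ be a deterministic complex-linear functional on polynomials. Let $f$ be a deterministic polynomial with $\deg f<N$, $\|f\|\le1$ and $\ell(f)\ne0$. Then $\ell(p)\neq0$ almost surely, and*
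$$
\mathbb E\left|\frac{\ell(f)}{\ell(p)}\right|\le\frac{CN}{\sqrt{N!}}.
$$

*Proof.* The eigenvalues are almost surely distinct, so Lagrange interpolation gives
$$
f=\sum_{j=1}^N\frac{f(\lambda_j)}{p_j(\lambda_j)}\,p_j.
$$
In particular, $\ell(p_j)\ne0$ for at least one $j$. On the event $\{\ell(p_j)\ne0\}$, the identity $p=(w-\lambda_j)p_j$ gives
$$
\ell(p)=(\xi_j-\lambda_j)\,\ell(p_j),\qquad\text{where }\ \xi_j=\frac{\ell(wp_j)}{\ell(p_j)}.
$$
This event and $\xi_j$ depend only on the eigenvalues other than $\lambda_j$. The conditional law of $\lambda_j$ has no atoms. Hence, almost surely, $\ell(p)\ne0$ and
$$
\frac{\ell(f)}{\ell(p)}=\sum_{j:\ \ell(p_j)\ne0}\frac{f(\lambda_j)}{p_j(\lambda_j)}\cdot\frac1{\xi_j-\lambda_j}. \tag{5}
$$

Given the other eigenvalues, the expected modulus of the $j$th term, when it is present, equals
$$
\frac1{\|p_j\|^2}\int\frac{|f(w)\,p_j(w)|}{|w-\xi_j|}\,d\gamma(w).
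$$
The integral over $|w-\xi_j|\ge1$ is at most $\|p_j\|$, by Cauchy–Schwarz. The integral over $|w-\xi_j|<1$ is at most $C\|p_j\|$, because Lemma 2(a) gives $|fp_j|\,d\gamma\le C\|p_j\|\,dm$, and $\int_{|w|<1}|w|^{-1}dm=2\pi$.

Each term therefore has expected modulus at most $C\,\mathbb E\|p_j\|^{-1}$, which is at most $C/\sqrt{N!}$ by (4). Sum over $j$. ∎

### 3.3 Conclusion

Let $q=T_{c_1-c_0}p$. By the scaling rule of Section 2, $P_N(z)=q(\sqrt Nz)/\sqrt{N!}$ is a constant multiple of $q_N(z)$. Fix $0<r<1$, and let $K$ be the closure of $r\mathcal E_{1,c_1}$. For $z\in K$ put
$$
x=\sqrt Nz,\qquad R=\frac{|q(x)|\,e^{-Q_{c_1}(x)/2}}{\sqrt{N!}}=|P_N(z)|\,e^{-NQ_{c_1}(z)/2}.
$$

By Lemma 2(a), (2) and (4),
$$
\mathbb ER\le \frac{C\,\mathbb E\|p\|_{c_0}}{\sqrt{N!}}\le C\sqrt{N+1}.
$$

For the opposite bound, take $g$ from Lemma 2(b) with $c=c_1$, and apply Lemma 3 with
$$
\ell(P)=(T_{c_1-c_0}P)(x),\qquad f=T_{c_0-c_1}g.
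$$
Here $\deg f<N$ and, by (2), $\|f\|_{c_0}\le1$. Also $\ell(p)=q(x)$ and $|\ell(f)|=|g(x)|\ge\frac12e^{Q_{c_1}(x)/2}$. So $\mathbb ER^{-1}\le CN$.

Thus, for all large $N$ and all $z\in K$,
$$
\mathbb Ee^{|\log R|}\le\mathbb ER+\mathbb ER^{-1}\le CN. \tag{6}
$$
Lemma 1(a), with $\rho$ uniform on $K$, gives almost surely
$$
\int_K\Big|\frac1N\log|P_N|-\frac12Q_{c_1}\Big|\,dm=O\Big(\frac{\log N}N\Big). \tag{7}
$$
Taking a sequence $r\uparrow1$, we obtain almost sure convergence in $L^1_{\rm loc}(\mathcal E_{1,c_1})$. Finally,
$$
\frac1{2\pi}\Delta\Big(\frac12Q_{c_1}\Big)=\frac1{\pi(1-|c_1|^2)}=\frac1{m(\mathcal E_{1,c_1})}.
$$
Lemma 1(b) proves Theorem A. ∎

By (1) and (7), the error for each smooth test function compactly supported in the ellipse is almost surely $O(\log N/N)$.

## 4. Proof of Theorem B

Now $c_1=s$. Let $H_N\sim\mathcal G_N(s,s)$, and put
$$
B_N=A_N+H_N,\qquad \mu=\mu_0\boxplus\mathfrak{sc}_s,\qquad U(z)=\int\log|z-x|\,d\mu(x).
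$$
Since $q_N$ is monic,
$$
V_N(z):=\frac1N\log|q_N(z)|=\int\log|z-w|\,d\nu_{q_N}(w).
$$
We show that $V_N$ is asymptotically at most $U$, while a suitable average of $V_N-U$ is always nonnegative.

### Step 1. The Hall–Ho identity

We first give a proof of the identity [2, Theorem 2.7]
$$
\mathbb E|q_N(z)|^2=\mathbb E|\det(z-B_N)|^2. \tag{8}
$$
Let $\partial_{ij}$ denote differentiation in the $(i,j)$ entry of a matrix, and put $D=\sum_{i,j}\partial_{ij}\partial_{ji}$. By Wick's formula, the $\mathcal G_N(s,c)$-expectation $\mathbb E_{s,c}$ of a polynomial in the entries and their conjugates is obtained by applying
$$
\exp\Big(\frac sN\sum_{i,j}\partial_{ij}\bar\partial_{ij}+\frac c{2N}D+\frac{\bar c}{2N}\bar D\Big)
$$
and evaluating at zero. For a holomorphic polynomial $F$, it follows that
$$
\mathbb E_{s,c}|F|^2=\mathbb E_{s,0}\big|e^{cD/(2N)}F\big|^2.
$$

Let $\chi(z,M)=\det(z-A_N-M)$. The permutation expansion gives $\partial_{ij}\partial_{ji}\chi=-\partial_{ii}\partial_{jj}\chi$, with both sides zero when $i=j$. Also $\sum_i\partial_{ii}\chi=-\partial_z\chi$. Hence $D\chi=-\partial_z^2\chi$. Since $D$ commutes with $\partial_z$, we get $e^{cD/(2N)}T_t\chi=T_{t+c/N}\chi$. Therefore
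$$
\mathbb E_{s,c}|T_{(s-c)/N}\chi|^2=\mathbb E_{s,0}|T_{s/N}\chi|^2
$$
does not depend on $c$. Comparing $c=c_0$ with $c=s$ proves (8).

### Step 2. An upper bound

As in [1], we apply spectral concentration to a regularized logarithm; this technique comes from [13, 14]. Fix $\eta>0$ and put
$$
f_z(x)=\log(|z-x|+\eta),\qquad U_\eta(z)=\int f_z\,d\mu.
$$
The function $f_z(x)$ is $\eta^{-1}$-Lipschitz in each variable. By (F4), the map $H\mapsto\operatorname{Tr}f_z(A_N+H)$ is $\sqrt N/\eta$-Lipschitz in the Hilbert–Schmidt norm. In an orthonormal basis of the Hermitian matrices, $H_N$ has independent $\mathcal N(0,s/N)$ coordinates. So (8) and (F3) give
$$
\mathbb E|q_N(z)|^2\le\mathbb Ee^{2\operatorname{Tr}f_z(B_N)}\le\exp\Big(2\,\mathbb E\operatorname{Tr}f_z(B_N)+\frac{2s}{\eta^2}\Big).
$$

By (F2), $N^{-1}\mathbb E\operatorname{Tr}f_z(B_N)\to U_\eta(z)$. The required uniform integrability follows from $N^{-1}\mathbb E\operatorname{Tr}B_N^2\le\|A_N\|^2+s$. The convergence is locally uniform, because all these functions of $z$ are $\eta^{-1}$-Lipschitz. Hence, locally uniformly in $z$,
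$$
\mathbb Ee^{2N(V_N(z)-U_\eta(z))^+}\le1+e^{-2NU_\eta(z)}\,\mathbb E|q_N(z)|^2\le e^{o(N)}.
$$
For each compactly supported probability measure $\rho$, Lemma 1(a) now gives
$$
\int(V_N-U_\eta)^+\,d\rho\longrightarrow0\qquad\text{almost surely}. \tag{9}
$$

### Step 3. Averaging over confocal ellipses

Choose $L>0$ with $\operatorname{supp}\mu\subset[-2L,2L]$. The map $J(\zeta)=L(\zeta+1/\zeta)$ sends the annulus $1<|\zeta|<2$ bijectively onto $\Omega\setminus[-2L,2L]$, where $\Omega$ is an open ellipse containing $[-2L,2L]$. Let $\rho$ be the image under $J$ of the uniform probability measure on the annulus. Since $|J'|\le2L$ there, the density of $\rho$ is bounded below by a positive constant almost everywhere in $\Omega$.

Every $w\in\mathbb C$ equals $J(\alpha)$ for some $|\alpha|\ge1$, and $|\alpha|=1$ when $w\in[-2L,2L]$. We have
$$
J(\zeta)-w=\frac{L(\zeta-\alpha)(\zeta-\alpha^{-1})}{\zeta}.
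$$
So the mean of $\log|J(\zeta)-w|$ over a circle $|\zeta|=r>1$ is $\log(L\max\{r,|\alpha|\})$. Consequently, the function $w\mapsto\int\log|z-w|\,d\rho(z)$ is finite and attains its global minimum at every point of $[-2L,2L]$. Integrating it against $\nu_{q_N}$ and against $\mu$ gives
$$
\int V_N\,d\rho\ \ge\ \int U\,d\rho\ >\ -\infty.
$$

Using $|y|=2y^+-y$ and $U_\eta\ge U$, we obtain
$$
\int|V_N-U|\,d\rho\le2\int(V_N-U)^+d\rho\le2\int(V_N-U_\eta)^+d\rho+2\int(U_\eta-U)\,d\rho.
$$
Let $N\to\infty$, using (9), and then let $\eta\downarrow0$ along a sequence. The last integral tends to zero by dominated convergence. Thus, almost surely, $V_N\to U$ in $L^1(\rho)$, and hence in $L^1(\Omega,m)$. Since $\Delta U=2\pi\mu$ and $\mu(\Omega)=1$, Lemma 1(b) proves Theorem B. ∎

## 5. An extension: starting from the GUE

This section is not needed for Theorems A and B.

**Theorem C.** *Theorem A also holds when $|c_0|=S$ and $|c_1|<S$.*

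*Proof.* By Section 2 we may assume $S=c_0=1$ and $b_N=0$. Let $\gamma_1=\phi(x)\,dx$ be the standard Gaussian measure on $\mathbb R$. The orthogonality relations and (2)–(5) hold as before, using the Hermitian case of (F1). Only the estimate of (5) changes.

The polynomials $h_k=h_{k,1}$ satisfy $h_k'=kh_{k-1}$ and $xh_k-h_k'=h_{k+1}$. So if $\deg P<N$, both $\|P'\|$ and $\|P'-xP\|$ are at most $\sqrt N\|P\|$. Integrating the identity
$$
(|P|^2\phi)'=\big(P\,\overline{P'}+\bar P\,(P'-xP)\big)\phi
$$
and using Cauchy–Schwarz gives $|P|^2\phi\le2\sqrt N\|P\|^2$ on $\mathbb R$.

Thus the conditional density of $\lambda_j$ is at most $2\sqrt N$. Since $|x|^{-2/3}$ is locally integrable on $\mathbb R$,
$$
\mathbb E\big[|\xi_j-\lambda_j|^{-2/3};\ \ell(p_j)\ne0\big]\le C\sqrt N.
$$
The conditional law of $\lambda_j$ and (4) also give
$$
\mathbb E\Big|\frac{f(\lambda_j)}{p_j(\lambda_j)}\Big|^2=\|f\|^2\,\mathbb E\|p_j\|^{-2}\le\frac1{N!}.
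$$
Apply subadditivity of the square root to (5), and then Hölder's inequality with exponents $4$ and $4/3$. This yields
$$
\mathbb E\Big|\frac{\ell(f)}{\ell(p)}\Big|^{1/2}\le CN^{2}(N!)^{-1/4}.
$$
Section 3.3 now applies with (6) replaced by $\mathbb Ee^{|\log R|/2}\le CN^2$, which still gives (7). ∎

Theorems A, B and C together prove the Hall–Ho conjecture with zero source for all $|c_0|,|c_1|\le S$. As in [1], planar targets with a general source are not treated.
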